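\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\pa}{par}

\begin{document}
\title[Speed and fluctuations of VRJP on trees]{Speed and fluctuations of vertex-reinforced jump processes on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

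\begin{abstract}
We study the vertex-reinforced jump process on a supercritical Galton--Watson tree, for every offspring distribution and every initial weight which make it transient. We prove that its speed is positive and give a formula for it. We also prove a functional limit theorem for the distance from the root, valid for almost every infinite tree. The limit is a non-degenerate Brownian motion if an explicit exponent $\kappa>1$ is at least $2$, and a $\kappa$-stable process otherwise. On regular trees, the binary tree included, $\kappa=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $c>0$ and a locally finite tree with root $\rho$. The vertex-reinforced jump process (VRJP) with initial weights $c$ is the right-continuous process $\X=\{X_t,\,t\ge0\}$ which starts at $\rho$ and, given its past up to time $t$, jumps to a neighbor $\nu$ of $X_t$ at rate
\[
L(\nu,t):=c+\int_0^t\one_{\{X_s=\nu\}}\,\dd s .
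\]
We call $L(\nu,t)$ the weight of $\nu$, and write $|\nu|$ for the distance of $\nu$ from $\rho$.

The study of this process began with Davis and Volkov \cite{DV02,DV04}. For $c=1$ and the tree in which every vertex has $b\ge3$ children, Collevecchio \cite{C09} proved that $|X_t|$ has a positive speed and satisfies a central limit theorem, with a variance which was not shown to be positive.

Now let $\G$ be a Galton--Watson tree with offspring distribution $(p_k)$, generating function $f$, mean $m\in(1,\infty]$ and extinction probability $q$. We write $P_\G$ for the law of VRJP on $\G$, and $\PP$ for its average over $\G$. Let $A$ have the inverse Gaussian density
\[
\gamma(a):=\frac{c}{\sqrt{2\pi a^3}}\,e^{-c^2(a-1)^2/(2a)},\quad a>0,\qquad\text{and set } M(p):=\EE[A^p].
\]
The function $M$ is finite, strictly convex and unbounded, with $M(p)=M(1-p)$ and $M(1)=1$. Basdevant and Singh \cite{BS12} proved, for $m<\infty$, that on almost every infinite tree VRJP is transient if $mM(1/2)>1$ and recurrent otherwise. In particular it is transient on the binary tree when $c=1$. They asked whether a transient VRJP always has positive speed.

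Chen and Zeng \cite{CZ18} proved that the speed exists. They showed that it is positive if $p_0=0$, $\sum k^2p_k<\infty$ and $p_1M(3/2)<1$. When instead $p_1M(3/2)>1$, they showed that the sequence of jumps has zero speed, and left open whether the same is true of $\X$. Collevecchio, Takei and Uematsu \cite{CTU20} proved an averaged functional central limit theorem for discrete-time walks in i.i.d.\ environments on regular trees. For VRJP on trees we know of no result on the fluctuations of $|X_t|$ beyond \cite{C09}.

We settle both the speed and the fluctuations in the whole transient regime. Leaves are allowed, and there is no moment assumption. For $x\ge c$ define $u(x)$ and $w(x)$ by
\begin{equation}\label{uw}
u(x):=\PP\big(L(\rho,\infty)>x\big)=f\big(w(x)\big),\qquad w(x)\in[0,1].
\end{equation}
The function $w$ is continuously differentiable, and is the limit of the explicit recursion \eqref{rec} below.

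\begin{theorem}\label{speed}
Suppose $mM(1/2)>1$. For almost every infinite tree $\G$, $P_\G$-a.s., the process does not explode and
\begin{equation}\label{formula}
\lim_{t\to\infty}\frac{|X_t|}{t}=v:=\frac{\int_c^\infty f'\big(w(x)\big)\,w'(x)^2\,\dd x}{\int_q^1f(z)\,\dd z}\in(0,\infty).
\end{equation}
\end{theorem}

On Galton--Watson trees this answers the question of \cite{BS12} in the affirmative. It also shows that $\X$ has positive speed even when its sequence of jumps does not.

Put $\lambda:=f'(q)\in[0,1)$. Let $\theta>1$ be the solution of $\lambda M(\theta)=1$, with $\theta=\infty$ if $\lambda=0$, and define
\[
\kappa:=\begin{cases}\theta&\text{if }p_0>0,\\ 2\theta-1&\text{if }p_0=0,\end{cases}
\qquad\quad
a_n:=\begin{cases}\sqrt n&\text{if }\kappa>2,\\ \sqrt{n\log n}&\text{if }\kappa=2,\\ n^{1/\kappa}&\text{if }\kappa<2.\end{cases}
\]
If $\kappa\ge2$, let $W$ be a standard Brownian motion. If $\kappa<2$, let $W$ be the $\kappa$-stable L\'evy process without positive jumps for which $\EE[e^{sW_t}]=e^{ts^\kappa}$, $s\ge0$.

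\begin{theorem}\label{fluct}
Suppose $mM(1/2)>1$. There is a deterministic $\sigma\in(0,\infty)$ such that, for almost every infinite tree $\G$, under $P_\G$,
\[
\Big(\frac{|X_{nt}|-vnt}{\sigma a_n}\Big)_{t\ge0}\Longrightarrow (W_t)_{t\ge0}\qquad\text{as }n\to\infty.
\]
The convergence is in Skorokhod's $M_1$ topology. For $\kappa\ge2$ the limit is continuous, so it is also locally uniform.
\end{theorem}

Hence the central limit theorem with normalization $\sqrt t$ holds if and only if $\kappa>2$. This condition reads $f'(q)(1+c^{-2})<1$ if $p_0>0$, and $p_1M(3/2)<1$ if $p_0=0$. Every $\kappa\in(1,\infty]$ occurs in the transient regime.

\begin{cor}
On the $b$-ary tree, for every $b\ge2$ and every $c$ for which VRJP is transient, $|X_t|$ satisfies the functional central limit theorem with positive variance, and $v=b(b+1)\int_c^\infty w^{b-1}(w')^2\,\dd x$ with $w=u^{1/b}$.
\end{cor}

As in \cite{DKL02,C09}, we cut the path at edges which are crossed once. Our description of the weights as a branching Markov chain comes from \cite{DV04,BS12}. The main additional point is that, along the ray by which the process escapes, the final weights are governed by an explicit symmetric kernel. We split this kernel in the manner of Athreya and Ney \cite{AN78}. This gives independent blocks and an exact expression for the Laplace transform of their duration (Lemma~\ref{identity}).

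The densities in Lemma~\ref{edge} are two-vertex versions of formulas for local times and crossings found in \cite{MRT19,HKST18}, and part iii) of that lemma reflects the representation of Sabot and Tarr\`es \cite{ST15}. The function $w'$ is an eigenfunction of the linearized recursion, a phenomenon familiar from sigma models on trees \cite{Z86}. To pass to a fixed tree we use the two-walk method of Bolthausen and Sznitman \cite{BoSz02}, applied to trees in \cite{PZ08}.

\section{Preliminary constructions and estimates}

We assume $mM(1/2)>1$ throughout. The constants $C<\infty$, $\eps>0$ and $r\in(0,1)$ may change from line to line. They depend only on $c$, $(p_k)$, and the exponents and functions fixed in the statement at hand. For $x\ge c$ put
\[
\ell(x):=\frac{x^2-c^2}2,\qquad \alpha(x):=e^{-\ell(x)},\qquad \chi(x):=1-\frac cx,\qquad e_p(x):=x^p .
\]
Integrals without limits are Lebesgue integrals over $(c,\infty)$. For a kernel $T$ we write $T\omega(x)=\int T(x,y)\omega(y)\,\dd y$.

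\subsection*{The process on one edge}
Let $h_k,h_k'$ be independent exponentials of mean one. Set $x_0=y_0=c$ and
\[
x_{k+1}=x_k+h_{k+1}/y_k,\qquad y_{k+1}=y_k+h'_{k+1}/x_{k+1}.
\]
For VRJP on $\{0,1\}$ started at $0$, the weight of $0$ at the $k$-th jump to $1$ is $x_k$, and the weight of $1$ at the $k$-th jump back is $y_k$. Almost surely both sequences are $O(k)$, and therefore both diverge. Define
\[
\Phi(x):=y_k\ \text{ for }x_k\le x<x_{k+1},\qquad \Psi(y):=x_{k+1}\ \text{ for }y_k\le y<y_{k+1},
\]
and $\Psi(\infty):=\infty$. Then
\begin{equation}\label{dual}
\Phi(x)\le y\iff x<\Psi(y).
\end{equation}

\begin{lemma}\label{edge}
\begin{enumerate}
\item[i)] The density of $\Psi(y)$ at $x$ is the symmetric kernel
\[
J(x,y):=c\,e^{c^2-xy}\sum_{k\ge0}\frac{\ell(x)^k\ell(y)^k}{k!^2}.
\]
The $k$-th term corresponds to the event $\{y_k\le y<y_{k+1}\}$.
\item[ii)] $\Phi(x)$ has an atom of mass $e^{-c(x-c)}$ at $c$, and on $(c,\infty)$ it has the density
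\[
K(x,y):=c\,e^{c^2-xy}\sum_{k\ge1}\frac{\ell(x)^k\ell(y)^{k-1}}{k!\,(k-1)!}.
\]
\item[iii)] For $z\ge0$ we have $\EE\big[e^{-z\ell(\Phi(x))}\big]=\EE\exp\big(-\ell(x)A^2z/(1+Az)\big)$.
\item[iv)] We have $J\le c$ and
\[
J(x,y)\le\frac Cx\,e^{-\eps(x/y+y/x)},\qquad K(x,y)\le \frac{C\chi(x)}x\,e^{-\eps(x/y+y/x)}.
\]
For $a>0$, as $x\to\infty$, $xJ(x,ax)\to a\gamma(a)$ and $xK(x,ax)\to\gamma(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{y_k\le y<y_{k+1}\}$, the density of $(x_1,y_1,\dots,x_k,y_k,x_{k+1})$ is
\[
c\,x_1\cdots x_k\,y_1\cdots y_k\,e^{c^2-x_{k+1}y},
\]
because the exponents are the successive increments of the product of the two weights. Integrating over $x_1<\dots<x_k<x_{k+1}=x$ and $y_1<\dots<y_k<y$ gives i). On $\{x_k\le x<x_{k+1}\}$, the density of $(x_1,y_1,\dots,x_k,y_k)$ is $c\,x_1\cdots x_k\,y_1\cdots y_{k-1}e^{c^2-xy_k}$, and ii) follows in the same way.

The identity $\int_0^\infty a^{-3/2}e^{-(x^2a+y^2/a)/2}\,\dd a=\sqrt{2\pi}\,e^{-xy}/y$ gives
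\[
\EE\big[e^{-A\ell(x)-\ell(y)/A}\big]=(c/y)\,e^{c^2-xy}.
\]
Comparing with ii), we see that $\ell(\Phi(x))$ is distributed as the sum of a Poisson$(A\ell(x))$ number of exponentials of mean $A$, independent given $A$. This proves iii).

For iv), put $z=2\sqrt{\ell(x)\ell(y)}$. In terms of modified Bessel functions, $J=ce^{c^2-xy}I_0(z)$ and $K=ce^{c^2-xy}\sqrt{\ell(x)/\ell(y)}\,I_1(z)$. Recall that $I_1\le I_0\le e^z$, and that both functions are asymptotic to $e^z/\sqrt{2\pi z}$. Moreover,
\[
xy-c^2-z=\frac{c^2(x-y)^2}{xy-c^2+z}\ge\frac{c^2}2\Big(\frac xy+\frac yx-2\Big).
\]
The two limits and the bound $J\le c$ follow. Let $d=x/y+y/x$. If $x,y\ge2c$, then $z\ge3xy/4$, so $e^{-z}I_0(z)\le Cd/x$. Otherwise $1\le Cd/x$, and the same bound holds. This proves the estimate on $J$. Finally,
\[
K/J\le\min\big(\ell(x),\sqrt{\ell(x)/\ell(y)}\big)\le C\chi(x)d^2 .\qedhere
\]
\end{proof}

Call $\omega\ge0$ \emph{tame} if it is integrable on $(c,2c)$ and bounded on $[2c,\infty)$. For tame $\omega$ and real $p$, Lemma~\ref{edge} iv) gives
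\begin{equation}\label{tame1}
J(\omega e_p)\le Ce_p,\qquad K(\omega e_p)\le C\chi e_p .
\end{equation}
Indeed, the range $y<2c$ contributes an amount exponentially small in $x$, and on the rest we substitute $y=ax$. If $\omega$ has a limit at infinity, dominated convergence gives
\begin{equation}\label{tame2}
\lim_{x\to\infty}\frac{J(\omega e_p)(x)}{x^p}=\omega(\infty)M(p+1),\qquad \lim_{x\to\infty}\frac{K(\omega e_p)(x)}{x^p}=\omega(\infty)M(p).
\end{equation}

\subsection*{The process on the tree}
Let $\pa(\nu)$ be the parent of $\nu$, and $\Lambda_\nu$ the subtree formed by $\nu$ and its descendants. Give each $\nu\ne\rho$ an independent \emph{mark}. It consists of a copy $(x_k^\nu,y_k^\nu)_k$ of the sequences above, with associated functions $\Phi_\nu,\Psi_\nu$, and an independent uniform variable $U_\nu$ on $[0,1]$. The \emph{marked tree} $\Lambda_\nu$ carries the marks of the strict descendants of $\nu$. The \emph{branch} at $\nu$ is this marked tree together with the mark of $\nu$.

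When at $\nu$, the process jumps to a child $\mu$ as soon as the weight of $\nu$ reaches one of the values $x^\mu_k$, $k\ge1$. It jumps to $\pa(\nu)$ as soon as this weight reaches one of the $y^\nu_k$, $k\ge1$. By lack of memory this defines VRJP up to its explosion time. It is the usual Poisson construction, written in terms of weights. The same rule, applied to the marked tree $\Lambda_\nu$ alone, defines the \emph{extension} $\X^\nu$. The restriction of $\X$ to $\Lambda_\nu$ is an initial part of $\X^\nu$.

Given $x\ge c$, assign the value $z_\nu=x$ to $\nu$, and recursively $z_\mu=\Phi_\mu(z_{\pa(\mu)})$ to its descendants. Let $H_\nu(x):=\sum_{\mu\in\Lambda_\nu}(z_\mu-c)$ if only finitely many terms are non-zero, and $H_\nu(x):=\infty$ otherwise. This function is non-decreasing. Set
\[
\Delta_\nu:=\sup\{x:H_\nu(x)<\infty\}\in(c,\infty].
\]

\begin{lemma}\label{ray}
The following statements hold almost surely.
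\begin{enumerate}
\item[i)] $H_\nu(x)<\infty$ if and only if $x<\Delta_\nu$. Moreover $\Delta_\nu=\min_\mu\Psi_\mu(\Delta_\mu)$, where $\mu$ runs over the children of $\nu$, and a finite minimum is attained only once.
\item[ii)] $\Delta_\nu$ is the final weight of $\nu$ for $\X^\nu$.
\item[iii)] Suppose $\Delta_\rho<\infty$. Let $\xi_0=\rho$, let $\xi_{n+1}$ be the child of $\xi_n$ which attains the minimum in i), and put $V_n:=\Delta_{\xi_n}$. Call the other children of $\xi_n$ its \emph{side} children. After finitely many jumps $\X$ stays in $\Lambda_{\xi_n}$ for good. The final weight of $\xi_n$ is $V_n$, and the time spent in $\Lambda_{\xi_n}\setminus\Lambda_{\xi_{n+1}}$ is
\[
Y_n:=V_n-c+\sum_{\mu\text{ side child of }\xi_n}H_\mu\big(\Phi_\mu(V_n)\big).
\]
The edge from $\xi_n$ to $\xi_{n+1}$ is crossed only once if and only if $V_{n+1}<y_1^{\xi_{n+1}}$.
\end{enumerate}
\end{lemma}

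\begin{proof}
We have $H_\nu(x)=x-c+\sum_\mu H_\mu(\Phi_\mu(x))$. By independence, $\Delta_\mu$ is a.s.\ not a value of $\Phi_\mu$. So, by \eqref{dual}, $H_\mu(\Phi_\mu(x))<\infty$ exactly when $x<\Psi_\mu(\Delta_\mu)$. Given the tree, these thresholds are independent and have no finite atoms. This proves i).

For $\X^\nu$, the weight of $\mu\neq\nu$ never exceeds $\Phi_\mu$ of the weight of $\pa(\mu)$, with equality whenever the process is outside $\Lambda_\mu$. If $H_\nu(x)<\infty$, the process therefore stays in a finite set, with bounded weights, as long as the weight of $\nu$ is at most $x$. So this weight reaches $x$ after finitely many jumps. Conversely, if it exceeds $x$ at some time, the equality case shows that $H_\nu(x)<\infty$. This proves ii).

If $\Delta_\rho<\infty$, then $V_0=x^{\xi_1}_{k+1}$, where $y^{\xi_1}_k<V_1<y^{\xi_1}_{k+1}$. When the weight of $\rho$ reaches $V_0$, the process jumps to $\xi_1$ for the $(k+1)$-th time. It never returns, because by ii) the weight of $\xi_1$ stays below $y^{\xi_1}_{k+1}$. Its restriction to $\Lambda_{\xi_1}$ is thus the whole of $\X^{\xi_1}$, and iii) follows by induction.
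\end{proof}

For $s\ge0$ define
\[
u_s(x):=\EE\big[e^{-sH_\rho(x)};\,x<\Delta_\rho\big],\qquad w_s(x):=\EE\big[u_s(\Phi(x))\big].
\]
By the branching property $u_s(x)=e^{-s(x-c)}f(w_s(x))$. We also put
\[
g_s(x):=e^{-s(x-c)}f'\big(w_s(x)\big),\qquad\varphi_s:=-w_s' .
\]
We drop the subscript when $s=0$, which agrees with \eqref{uw}.

Let $w^{[n]}(x)$ be the probability that, when the parent of a branch has value $x$, all vertices of the branch at distance more than $n$ from that parent have value $c$. Then
\begin{equation}\label{rec}
w^{[0]}(x)=e^{-c(x-c)},\qquad w^{[n+1]}(x)=\EE\big[f\big(w^{[n]}(\Phi(x))\big)\big],\qquad w^{[n]}\uparrow w .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[i)] $\Delta_\rho<\infty$ a.s.\ on the event that $\G$ is infinite, and $w(\infty)=q$.
\item[ii)] $w_s$ is continuously differentiable, $0\le\varphi_s\le c$, and
\begin{equation}\label{eigen}
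\varphi_s=J(-u_s'),\qquad -u_s'=su_s+g_s\varphi_s .
\end{equation}
In particular $\Delta_\rho$ has density $g\varphi$ on $(c,\infty)$, and $\varphi=J(g\varphi)$.
\item[iii)] $\varphi>0$ on $[c,\infty)$ and $\eps\chi\le1-w\le C\chi$. The functions $g$ and $\chi f''(w)$ are tame, $\chi g$ is bounded, and $g(\infty)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping only the first $k$ children of each vertex can only increase $\Delta_\rho$. For large $k$, the transience criterion of \cite{BS12} stated in the introduction applies to the resulting tree. Hence $\PP(\Delta_\rho=\infty)<1$. This probability equals both $w(\infty)$ and $u(\infty)=f(w(\infty))$, so it is $q$. Since $\Delta_\rho=\infty$ on finite trees, i) follows.

The function $u_s$ is non-increasing and right-continuous, with $u_s(c)=1$. So $u_s(x)=\PP(\Delta>x)$ for a variable $\Delta\in(c,\infty]$, which we take independent of $\Phi$. By \eqref{dual}, $w_s(x)=\PP(\Psi(\Delta)>x)$. Hence $\varphi_s(x)=\EE[J(x,\Delta);\Delta<\infty]$. This is continuous and at most $c$, and it is positive by i). Differentiating $u_s=e^{-s(x-c)}f(w_s)$ gives the density of $\Delta$, and \eqref{eigen} follows.

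The bounds on $1-w$ follow from the positivity and continuity of $\varphi$. By convexity $(1-w)g\le1$. Finally, $\varphi$ is bounded below on $[c,2c]$, while
\begin{equation}\label{ints}
\int g\varphi=1-q,\qquad\int(1-w)f''(w)\varphi=\int_q^1(1-z)f''(z)\,\dd z\le1 .
\end{equation}
This gives tameness, because $w\le w(2c)<1$ on $[2c,\infty)$.
\end{proof}

\section{The blocks are independent and their height has an exponential tail}

\begin{definition}
Suppose $\G$ is infinite. Level $n\ge1$ is a \emph{cut level} if the edge from $\xi_{n-1}$ to $\xi_n$ is crossed only once and
\[
U_{\xi_n}\le\exp\big(-(V_n-V_{n-1})^2/2\big).
\]
Let $l_0=0$, and let $l_1<l_2<\dots$ be the cut levels. The $k$-th \emph{cut time} $\tau_k=\sum_{i<l_k}Y_i$ is the hitting time of $\xi_{l_k}$. \emph{Block} $k$ consists of the weights $V_i$ and the side branches of $\xi_i$, for $l_k\le i<l_{k+1}$. It determines $l_{k+1}-l_k$, $\tau_{k+1}-\tau_k$ and the \emph{height}
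\[
D_k:=\max_{\tau_k\le t\le\tau_{k+1}}|X_t|-l_k .
\]
\end{definition}

The extra condition on $U_{\xi_n}$ turns the term $k=0$ of $J$ into a product:
\[
c\,e^{c^2-xy}\,e^{-(x-y)^2/2}=c\,\alpha(x)\alpha(y).
\]
Thus $\tJ(x,y):=J(x,y)-c\alpha(x)\alpha(y)$ is symmetric and non-negative. Put
\[
Z:=\EE[\alpha(\Delta_\rho)]=\int\alpha g\varphi,\qquad \dd\QQ:=\frac{\alpha(\Delta_\rho)}Z\,\dd\PP,
\]
where $\alpha(\infty)=0$. We write $\QQ[\,\cdot\,]$ for expectation under $\QQ$.

\begin{lemma}\label{spine}
Fix $n\ge1$. Under $\PP$, on the event that $\G$ is infinite, consider the marked tree $\Lambda_{\xi_n}$, the weights $V_0,\dots,V_{n-1}$, the cut levels up to $n$, and the side branches of $\xi_0,\dots,\xi_{n-1}$. Their joint law is the product of the following factors.
\begin{enumerate}
\item[a)] The measure $\PP(\,\cdot\,;\Delta_\rho<\infty)$ for $\Lambda_{\xi_n}$, which determines $V_n$.
\item[b)] For each $i<n$, the factor $c\alpha(V_i)\alpha(V_{i+1})\,\dd V_i$ if $i+1$ is a cut level, and $\tJ(V_i,V_{i+1})\,\dd V_i$ if it is not.
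\item[c)] For each $i<n$, the factor $kp_k$ if $\xi_i$ has $k$ children, and for each of its $k-1$ side children $\mu$ the law of a branch, restricted to $\{\Psi_\mu(\Delta_\mu)>V_i\}$.
\end{enumerate}
The measure in c) has total mass $g(V_i)$, and the integral of $e^{-sY_i}$ against it is $g_s(V_i)$.
\end{lemma}

\begin{proof}
Fix a path $\rho=\nu_0,\dots,\nu_n$ of successive children. Put $z_n=\Delta_{\nu_n}$ and $z_i=\Psi_{\nu_{i+1}}(z_{i+1})$. By Lemma~\ref{ray}, $\xi_n=\nu_n$ exactly when $z_n<\infty$ and, for each $i<n$, every child $\mu\ne\nu_{i+1}$ of $\nu_i$ has $\Psi_\mu(\Delta_\mu)>z_i$. In that case $V_i=z_i$.

The marked tree $\Lambda_{\nu_n}$, the marks along the path, and the branches off the path are independent. Lemma~\ref{edge} i) gives b), and summing over the paths gives the factors $k$ in c). The last assertion follows from $\sum_kkp_kw_s^{k-1}=f'(w_s)$.
\end{proof}

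Define the operators $B\omega:=\tJ(g\omega)$ and $R\omega:=K(g\omega)$.

\begin{lemma}\label{decay}
For all $n\ge1$,
\begin{align*}
B^ne_p&\le Cr^ne_p&&\text{if }-\theta<p<\theta-1,\\
R^ne_p&\le Cr^n\chi e_p&&\text{if }1-\theta<p<\theta .
\end{align*}
\end{lemma}

\begin{proof}
We start with $p=0$. By \eqref{tame1} and \eqref{tame2}, $B1\le r_1+C\alpha$ for some $r_1<1$. By \eqref{eigen},
\begin{equation}\label{Bphi}
B\varphi=\varphi-cZ\alpha .
\end{equation}
Since $\varphi\le c$, for small $\eps$ we get $B(\varphi+\eps)\le\varphi+\eps r_1\le r(\varphi+\eps)$. Hence $B^n1\le Cr^n$.

Next, $1-w=K(1-f(w))$. The function $1-f(w)-(1-w)f'(w)$ is non-negative, and by strict convexity it is bounded away from zero on $[2c,\infty)$. Using \eqref{dual},
\[
\big(1-w-R(1-w)\big)(x)\ge\eps\,\PP\big(\Phi(x)>2c\big)=\eps\int_c^xJ(z,2c)\,\dd z\ge\eps'\chi(x).
\]
By Lemma~\ref{basic} iii), $R(1-w)\le r(1-w)$. As $R1\le C\chi\le C(1-w)$, we obtain $R^n1\le Cr^n$.

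Now let $T$ be $B$ or $R$, with $p$ in the corresponding range. This range is the set where $\lambda M(p+1)<1$, respectively $\lambda M(p)<1$. By \eqref{tame1} and \eqref{tame2}, $Te_p\le Ce_p$ everywhere, and $Te_p\le r_1e_p$ on some interval $[x_*,\infty)$, with $r_1<1$.

If $p\ge0$, then $Te_p\le r_1e_p+C$. Iterating,
\[
T^ne_p\le r_1^ne_p+C\sum_{k<n}r_1^{n-1-k}\,T^k1\le Cr^ne_p .
\]
If $p<0$, put $T_+=\one_{\{x\ge x_*\}}T$ and $T_-=T-T_+$. Then
\[
T^n=T_+^n+\sum_{k<n}T_+^k\,T_-\,T^{n-1-k}.
\]
Here $T_+e_p\le r_1e_p$, and $T_-T^je_p\le C\one_{\{x<x_*\}}T^{j+1}1\le Cr^je_p$. Again $T^ne_p\le Cr^ne_p$. For $T=R$, one more application of \eqref{tame1} supplies the factor $\chi$.
\end{proof}

Let $B_s\omega:=\tJ(g_s\omega)$ and $\psi_s:=\sum_{n\ge0}B_s^n\alpha$, with $\psi:=\psi_0$. Iterating \eqref{Bphi} gives
\begin{equation}\label{psi}
\psi=\frac{\varphi}{cZ},\qquad\text{and}\qquad \psi_s=\alpha+B_s\psi_s\le\psi .
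\end{equation}

\begin{proposition}\label{blocks}
Almost surely on the event that $\G$ is infinite, there are infinitely many cut levels. For $k\ge1$, given blocks $0,\dots,k-1$, the marked tree $\Lambda_{\xi_{l_k}}$ has law $\QQ$. In particular, blocks $1,2,\dots$ are independent, and each is distributed as block $0$ under $\QQ$. Moreover,
\begin{equation}\label{blockformulas}
\QQ[e^{-s\tau_1}]=c\int\alpha g_s\psi_s,\qquad \QQ[l_1]=\frac1{cZ^2}\int g\varphi^2,\qquad \QQ(D_0>n)\le Cr^n .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{spine}, the probability that $\G$ is infinite and there is no cut level up to $n$ equals $\int gB^n\varphi$. This tends to zero, since $B^n\varphi\le\min(\varphi,Cr^n)$. If $n$ is a cut level, the only factor in b) and c) which involves $\Lambda_{\xi_n}$ is $\alpha(V_n)$. So this marked tree has law $\QQ$, independently of the earlier blocks. Its own cut levels are those of $\G$ beyond $n$, and $\QQ\ll\PP$. The first assertions follow by iteration.

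Lemma~\ref{spine} also gives
\[
\QQ[e^{-s\tau_1};\,l_1=n]=c\int\alpha g_s\,B_s^{n-1}\alpha .
\]
This proves the first formula in \eqref{blockformulas}, and shows that $\QQ(l_1=n)\le Cr^n$.

Consider a property of the side branches of $\xi_i$ which has mass $\hat g(V_i)$ under the measure in c). By the symmetry of $\tJ$, the expected number under $\QQ$ of indices $i<l_1$ having this property is
\[
c\sum_{i,j\ge0}\int(B^i\alpha)\,\hat g\,(B^j\alpha)=c\int\hat g\,\psi^2 .
\]
The choice $\hat g=g$ gives $\QQ[l_1]$.

Finally, \eqref{rec} and convexity give $w-w^{[n+1]}\le R(w-w^{[n]})$. Hence $w-w^{[n]}\le Cr^n\chi$ for $n\ge1$. The property that some side branch is visited at distance more than $n$ from $\xi_i$ has mass
\[
\hat g=f'(w)-f'(w^{[n]})\le Cr^n\chi f''(w).
\]
By \eqref{ints}, $\QQ(D_0>l_1+n)\le Cr^n$. This completes the proof.
\end{proof}

\section{$\tau_1$ has finite mean and tail index $\kappa$}

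We proceed in three steps. We first write $1-\QQ[e^{-s\tau_1}]$ as an integral of $\psi_su_s$. We then find the decay of $\psi u$ at infinity. Last, we estimate $\psi u-\psi_su_s$ as $s\downarrow0$.

\begin{lemma}\label{identity}
Let $Z_s:=1-\int x\,\alpha(x)u_s(x)\,\dd x$. Then $Z_0=Z$ and
\begin{equation}\label{key}
1-\QQ[e^{-s\tau_1}]=\frac s{Z_s}\int\psi_su_s .
\end{equation}
Consequently
\begin{equation}\label{mean}
\bar\tau:=\QQ[\tau_1]=\frac1Z\int\psi u=\frac1{cZ^2}\int_q^1f(z)\,\dd z<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $Z_s=\int\alpha\,(-u_s')$. So \eqref{eigen} reads $\tJ(-u_s')=\varphi_s-cZ_s\alpha$. We integrate $\psi_s=\alpha+\tJ(g_s\psi_s)$ against $-u_s'=su_s+g_s\varphi_s$ and use the symmetry of $\tJ$:
\[
s\int\psi_su_s+\int g_s\varphi_s\psi_s=Z_s+\int g_s\psi_s\,(\varphi_s-cZ_s\alpha).
\]
All the terms are finite, because $\psi_s$ is bounded and $u_s'$ is integrable. Cancelling the common term and using \eqref{blockformulas} gives \eqref{key}.

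As $s\downarrow0$ we have $u_s\uparrow u$ and $\psi_s\uparrow\psi$. This gives the first expression for $\bar\tau$. The second follows from \eqref{psi}, since $\varphi u=-w'f(w)$.
\end{proof}

\begin{lemma}\label{tail}
For every $p\in(1,\theta)$ we have $\varphi\le Ce_{-p}$ and $w-q\le Ce_{1-p}$. If $\kappa\le2$, then $x^\theta\varphi(x)$ converges to a limit in $(0,\infty)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Since $\alpha\le Ce_{-p}$, the bounds follow from \eqref{psi} and Lemma~\ref{decay}.

Suppose $\kappa\le2$, so that $\lambda>0$ and $\beta:=(\theta-1)/2\le1/2$. By \eqref{rec} and Lemma~\ref{edge} iii), $w^{[n]}(x)=\EE[e^{-\ell(x)\Cc_n}]$, where $\Cc_0=A$ and
\[
\Cc_{n+1}\overset{d}{=}\frac{A^2\Sigma_n}{1+A\Sigma_n}.
\]
Here $\Sigma_n$ is independent of $A$, and is the sum of a $(p_k)$-distributed number of independent copies of $\Cc_n$. Letting $n\to\infty$, we find $w(x)=\EE[e^{-\ell(x)\Cc}]$, where $\Cc$ is a fixed point of this recursion and $\PP(\Cc=0)=q$.

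Let $\Rc$ have the law of $1/\Cc$ given $\Cc>0$. Then
\[
\Rc\overset d=\Rc':=A^{-1}+A^{-2}\Big(\sum_{i=1}^N\Rc_i^{-1}\Big)^{-1}.
\]
The variables $A,N,\Rc_1,\Rc_2,\dots$ are independent, the $\Rc_i$ are copies of $\Rc$, $N\ge1$, and $\PP(N=1)=\lambda$. The variable $\Mc:=A^{-2}\one_{\{N=1\}}$ satisfies $\EE[\Mc^\beta]=\lambda M(1-\theta)=1$, and
\[
0<(\Rc')^\beta-(\Mc\Rc_1)^\beta\le A^{-\beta}+A^{-2\beta}\min(\Rc_1,\Rc_2)^\beta .
\]
We have $\PP(\Rc>\ell(x))\le e\,(w(x)-q)/(1-q)$. By the first part of the lemma, $\PP(\Rc>z)=O(z^{-\beta'})$ for every $\beta'<\beta$. So the right-hand side of the last display is integrable.

Theorem~\ref{goldie} now gives $\PP(\Rc>z)\sim C_0z^{-\beta}$ with $0<C_0<\infty$. By Karamata's theorem and the monotone density theorem \cite[Section 1.7]{BGT87}, $z^{\beta+1}\EE[\Cc e^{-z\Cc}]$ has a positive finite limit. Since $\varphi(x)=x\,\EE[\Cc e^{-\ell(x)\Cc}]$ and $2\beta+1=\theta$, the lemma follows.
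\end{proof}

We now fix two exponents $\vartheta$ and $\delta$. Put $\delta:=0$ if $p_0>0$, and $\delta:=\vartheta-1$ if $p_0=0$. If $\kappa\le2$, take $\vartheta:=\theta$, so that $\vartheta+\delta=\kappa$. If $\kappa>2$, take $\vartheta\in(1,\theta)$ so large that $\vartheta+\delta>2$. Lemma~\ref{tail} and $u=f(w)$ give
\begin{equation}\label{upper}
\psi\le Ce_{-\vartheta},\qquad u\le Ce_{-\delta}.
\end{equation}
When $\kappa\le2$, both $x^\theta\psi(x)$ and $x^\delta u(x)$ have positive finite limits. Lemma~\ref{decay} applies to $B$ with $p=1-\vartheta$, and to $R$ with $p=1-\delta$.

Put $d_s:=w-w_s=K(u-u_s)$. We will use the identities
\begin{align}
u-u_s&=(1-e^{-s(x-c)})\,u+e^{-s(x-c)}d_s\int_0^1f'(w-zd_s)\,\dd z,\label{du}\\
g-g_s&=(1-e^{-s(x-c)})\,g+e^{-s(x-c)}d_s\int_0^1f''(w-zd_s)\,\dd z,\label{dg}\\
\psi-\psi_s&=\sum_{n\ge0}B_s^n\,\tJ\big((g-g_s)\psi\big).\label{dpsi}
\end{align}
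The last one is obtained by iterating $\psi-\psi_s=\tJ((g-g_s)\psi)+B_s(\psi-\psi_s)$.

\begin{lemma}\label{firstorder}
There is a tame function $\omega$ such that, for $0<s\le1$,
\begin{gather*}
d_s\le Cs\chi e_{1-\delta},\qquad u-u_s\le Cse_{1-\delta},\\
g-g_s\le s\,\omega e_1,\qquad\psi-\psi_s\le Cse_{1-\vartheta}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{du}, \eqref{upper} and \eqref{tame1}, $d_s\le Cs\chi e_{1-\delta}+Rd_s$. Iterating and using Lemma~\ref{decay} gives the first bound. The second follows from \eqref{du}, as $\chi g$ is bounded. The third follows from \eqref{dg}, with $\omega=C(g+\chi f''(w))$. By \eqref{tame1} and Lemma~\ref{decay}, the $n$-th term of \eqref{dpsi} is at most $Cr^nse_{1-\vartheta}$. This gives the last bound.
\end{proof}

Call a function $G(s,x)$, with $0<s\le1$ and $x>c$, \emph{regular} if it has the following two properties. First, $|G(s,x)|\le\omega(x)$ for some tame $\omega$. Second, for every $z\in[0,\infty)$, $G(s,x)$ converges to a limit $G^*(z)$ as $x\to\infty$ and $sx\to z$.

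Regularity is preserved by sums, by uniform limits, and by products in which one factor is bounded. Moreover, for every real $p$,
\begin{equation}\label{closure}
G\text{ regular}\ \Longrightarrow\ \frac{K(Ge_p)}{e_p}\text{ and }\frac{\tJ(Ge_p)}{e_p}\text{ are bounded and regular.}
\end{equation}
This is proved in the same way as \eqref{tame2}. After the substitution $y=ax$ we have $G(s,ax)\to G^*(az)$, while the term $c\alpha(x)\alpha(y)$ of $\tJ$ is negligible.

\begin{lemma}\label{scaling}
If $\kappa\le2$, the function
\[
\Theta(s,x):=\frac{\psi(x)u(x)-\psi_s(x)u_s(x)}{s\,x^{1-\kappa}}
\]
is regular. It satisfies $0\le\Theta\le C\min(1,1/(sx))$, and $\Theta^*(z)>0$ for every $z\ge0$.
\end{lemma}

\begin{proof}
Put $w_{s,0}:=w$ and
\[
w_{s,n+1}(x):=\EE\big[e^{-s(\Phi(x)-c)}f\big(w_{s,n}(\Phi(x))\big)\big].
\]
By induction $w_s\le w_{s,n}\le w$ and
\begin{equation}\label{approx}
w_{s,n}-w_s\le R^nd_s\le Cr^nse_{1-\delta}.
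\end{equation}
Let $d_{s,n}:=w-w_{s,n}$. Then $d_{s,n+1}$ is obtained by applying $K$ to the right-hand side of \eqref{du}, with $d_{s,n}$ in place of $d_s$.

Suppose that $d_{s,n}/(se_{1-\delta})$ is bounded and regular. Then so is $d_{s,n}$. The function $\int_0^1f'(w-zd_{s,n})\,\dd z$ is also regular, since it is at most $g$ and $f'$ is continuous on $[0,1)$. Hence the right-hand side of \eqref{du}, divided by $se_{1-\delta}$, is regular. By \eqref{closure}, $d_{s,n+1}/(se_{1-\delta})$ is bounded and regular. As $d_{s,0}=0$, this holds for every $n$. By \eqref{approx}, $d_s/(se_{1-\delta})$ is regular.

It follows from \eqref{du}, \eqref{dg} and Lemma~\ref{firstorder} that the functions
\[
\frac{u-u_s}{se_{1-\delta}},\qquad u_se_\delta,\qquad\frac{g-g_s}{se_1},\qquad g_s
\]
are regular, and that the first two are bounded. By \eqref{closure}, each term of \eqref{dpsi}, divided by $se_{1-\theta}$, is bounded and regular. The resulting series converges uniformly. Therefore
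\[
\Theta=\frac{\psi-\psi_s}{se_{1-\theta}}\cdot u_se_\delta+\psi e_\theta\cdot\frac{u-u_s}{se_{1-\delta}}
\]
is bounded and regular. The bound $C/(sx)$ comes from $\psi u\le Ce_{-\kappa}$.

Finally, $\psi u-\psi_su_s\ge(1-e^{-s(x-c)})\psi u$, and $x^\kappa\psi(x)u(x)$ has a positive limit. So $\Theta^*>0$.
\end{proof}

\begin{theorem}\label{laplace}
If $\kappa>2$, then $\QQ[\tau_1^2]<\infty$. If $\kappa\le2$, there is $C_1\in(0,\infty)$ such that, as $s\downarrow0$,
\[
\QQ[e^{-s\tau_1}]-1+\bar\tau s\sim\begin{cases}C_1s^\kappa&\text{if }\kappa<2,\\ C_1s^2\log(1/s)&\text{if }\kappa=2.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $I(s):=\int(\psi u-\psi_su_s)$. Lemma~\ref{firstorder} gives $Z_s=Z+O(s)$. So by Lemma~\ref{identity},
\[
\QQ[e^{-s\tau_1}]-1+\bar\tau s=\frac{sI(s)}Z+O(s^2).
\]
If $\kappa>2$, then $I(s)\le Cs\int e_{1-\vartheta-\delta}=O(s)$. Fatou's lemma gives $\QQ[\tau_1^2]<\infty$.

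If $\kappa<2$, then by Lemma~\ref{scaling} and dominated convergence,
\[
s^{1-\kappa}I(s)=\int_{cs}^\infty z^{1-\kappa}\,\Theta(s,z/s)\,\dd z\longrightarrow\int_0^\infty z^{1-\kappa}\,\Theta^*(z)\,\dd z\in(0,\infty).
\]

If $\kappa=2$, then $I(s)/s=\int\Theta(s,x)\,\dd x/x$. Given $\eps>0$, there are $x_*$ and $z_*$ such that $|\Theta(s,x)-\Theta^*(0)|<\eps$ for $x_*\le x\le z_*/s$. The remaining values of $x$ contribute $O(1)$ to the integral. Hence $I(s)\sim\Theta^*(0)\,s\log(1/s)$.
\end{proof}

\section{Assembling the blocks}

Let $\PP^*$ be $\PP$ conditioned on $\G$ being infinite. A statement which holds $\PP^*$-a.s.\ holds $P_\G$-a.s.\ for almost every infinite tree.

\begin{proof}[Proof of Theorem~\ref{speed}]
By Proposition~\ref{blocks}, \eqref{mean}, the strong law of large numbers and the Borel--Cantelli lemma, $\PP^*$-a.s.
\begin{equation}\label{slln}
\frac{l_k}k\to\QQ[l_1],\qquad\frac{\tau_k}k\to\bar\tau\in(0,\infty),\qquad D_k=O(\log k).
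\end{equation}
There are finitely many jumps before each $\tau_k$, and $\tau_k\to\infty$. So there is no explosion. For $\tau_k\le t\le\tau_{k+1}$ we have $l_k\le|X_t|\le l_k+D_k$. Hence $|X_t|/t\to\QQ[l_1]/\bar\tau$. By \eqref{blockformulas} and \eqref{mean}, this ratio is the number $v$ in \eqref{formula}.
\end{proof}

The next lemma allows us to fix the tree. Let $\eta_j:=\xi_{l_j}$, and let $E_\G$ denote expectation under $P_\G$.

\begin{lemma}\label{two}
For every measurable function $F$ of a marked tree with $|F|\le1$,
\[
\EE^*\Big[\big(E_\G[F(\Lambda_{\eta_j})]-\QQ[F]\big)^2\Big]\le Cr^j .
\]
\end{lemma}

\begin{proof}
Put a second, independent family of marks on the same tree, and use primes for the objects built from it. Let $\mathcal E_j$ be the event that $\X'$ never visits $\eta_j$ and $\X$ never visits $\eta_j'$. With $\bar F=F-\QQ[F]$, the quantity to be bounded equals $\EE^*[\bar F(\Lambda_{\eta_j})\bar F(\Lambda'_{\eta'_j})]$. We show that $\mathcal E_j$ contributes nothing to this expectation, and that $\PP^*(\mathcal E_j^c)\le Cr^j$.

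On $\mathcal E_j$ the subtrees at $\eta_j$ and $\eta_j'$ are disjoint. Fix $\nu$ and $\nu'$ with disjoint subtrees, and condition on $\G$ and on the marked tree $\Lambda_\nu$. Arguing as in Lemma~\ref{spine}, the conditional probability that $\eta_j=\nu$ and that $\X$ avoids $\nu'$ equals $\alpha(\Delta_\nu)$ times a function of $\G$. This function does not depend on the descendants of $\nu$ or of $\nu'$. Indeed, the cut edge leading to $\nu$ contributes the factor $\alpha(\Delta_\nu)$, and if $\nu'$ keeps the value $c$ then so do all its descendants.

The same holds for $\X'$, with $\nu$ and $\nu'$ exchanged. The two families of marks are independent given $\G$, and the subtrees at $\nu$ and $\nu'$ are independent Galton--Watson trees given the rest of $\G$. Summing over $\nu$ and $\nu'$, we see that, given $\mathcal E_j$, the pair $(\Lambda_{\eta_j},\Lambda'_{\eta_j'})$ has law $\QQ\otimes\QQ$. So $\mathcal E_j$ contributes zero.

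Now condition on $\G$ and on the first family of marks. By Lemma~\ref{ray}, $\X'$ can visit $\eta_j$ only if, for every $i<l_j$,
\[
\Psi'_{\xi_{i+1}}(c)\le\Psi'_\mu(\Delta'_\mu)\qquad\text{for all side children $\mu$ of $\xi_i$.}
\]
These events use disjoint sets of marks, so they are conditionally independent. The conditional probability $\varrho_i$ of the $i$-th one depends only on the side subtrees of $\xi_i$. If one of these subtrees is infinite, then $\varrho_i<1$ a.s., by Lemma~\ref{basic} i) and because $\Psi(c)$ is unbounded.

A block contains an infinite side subtree with positive probability. This follows from Lemma~\ref{spine}, since $w>q$ on $[c,\infty)$ and $p_k>0$ for some $k\ge2$. So the products of the $\varrho_i$ over blocks $1,2,\dots$ are i.i.d.\ with mean $r<1$. Hence $\PP^*(\X'\text{ visits }\eta_j)\le r^{j-1}$, and by symmetry $\PP^*(\mathcal E_j^c)\le2r^{j-1}$.
\end{proof}

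\begin{proof}[Proof of Theorem~\ref{fluct}]
Let $S(k):=l_k-v\tau_k$, interpolated linearly between integers. Under $\QQ$ this is a centered random walk. We first show that, for some $\sigma_0\in(0,\infty)$,
\begin{equation}\label{annealed}
S(n\,\cdot)/a_n\Longrightarrow\sigma_0W\qquad\text{under }\QQ .
\end{equation}

If $\kappa>2$, then $S(1)$ has finite variance by Proposition~\ref{blocks} and Theorem~\ref{laplace}. On the event that $l_1=1$ and no side child of $\rho$ is visited, $\tau_1=V_0-c$. By Lemma~\ref{spine}, on this event $V_0$ has the positive density $c\,\alpha(x)^2f'(e^{-c(x-c)})$. So the variance of $S(1)$ is positive, and Donsker's theorem gives \eqref{annealed}.

If $\kappa\le2$, write $S(k)=(l_k-k\QQ[l_1])+v(k\bar\tau-\tau_k)$. The first term is negligible by Kolmogorov's inequality, because $a_n/\sqrt n\to\infty$. Theorems~\ref{laplace} and~\ref{stable} apply to the second term and give \eqref{annealed}.

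Next define
\[
S_j(y):=\frac{S(j+2^jy)-S(j)}{a_{2^j}},\qquad y\ge0 .
\]
This process is a function of the marked tree $\Lambda_{\eta_j}$. Apply Lemma~\ref{two} to bounded continuous functionals of $S_j$, taken from a countable convergence-determining family. The bounds are summable in $j$. Together with \eqref{annealed}, this shows that for almost every infinite tree
\begin{equation}\label{dyadic}
S_j\Longrightarrow\sigma_0W\qquad\text{under }P_\G .
\end{equation}
Fix such a tree, for which \eqref{slln} also holds $P_\G$-a.s.

Let $k(t)$ be the continuous, piecewise linear function with $k(\tau_i)=i$. For $\tau_i\le t\le\tau_{i+1}$, both $|X_t|$ and $S(k(t))+vt$ lie in $[l_i,l_i+D_i]$. Given $n$, choose $j$ with $2^j\le n<2^{j+1}$, and put $\Gamma_n(t):=2^{-j}(k(nt)-j)^+$. By \eqref{slln}, for every $T<\infty$, almost surely
\[
\sup_{t\le T}\Big||X_{nt}|-vnt-a_{2^j}S_j\big(\Gamma_n(t)\big)\Big|\le\max_{i\le k(nT)}D_i+\max_{y\le j}|S(y)|=O(\log n).
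\]

Let $n\to\infty$ along a sequence for which $n/2^j\to z\in[1,2]$, and write $\kappa'=\min(\kappa,2)$. Then $a_{2^j}/a_n\to z^{-1/\kappa'}$. Also $\Gamma_n(t)\to zt/\bar\tau$ locally uniformly, almost surely. Composition is continuous in the $M_1$ topology when the limiting time change is continuous and strictly increasing \cite[Section 13.2]{W02}. So \eqref{dyadic} gives
\[
\Big(\frac{|X_{nt}|-vnt}{a_n}\Big)_{t\ge0}\Longrightarrow\big(\sigma_0z^{-1/\kappa'}W_{zt/\bar\tau}\big)_{t\ge0}.
\]
By self-similarity the limit has the law of $\sigma W$, where $\sigma:=\sigma_0\bar\tau^{-1/\kappa'}$. This does not depend on $z$, so the convergence holds along the full sequence.
\end{proof}

\section{Appendix}

We state the two classical results used above. The first is a special case of Goldie's implicit renewal theorem \cite[Theorem 2.3]{G91}.

\begin{theorem}\label{goldie}
Let $\beta>0$, and let $\Mc\ge0$ satisfy $\EE[\Mc^\beta]=1$ and $\EE[\Mc^\beta\log^+\Mc]<\infty$. Suppose that the law of $\log\Mc$ given $\Mc>0$ is non-arithmetic. Let $\Rc_1\ge0$ be independent of $\Mc$, and let $\Rc'\ge\Mc\Rc_1$ have the same law as $\Rc_1$. If $\EE[(\Rc')^\beta-(\Mc\Rc_1)^\beta]<\infty$, then
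\[
\lim_{z\to\infty}z^\beta\,\PP(\Rc_1>z)=\frac{\EE[(\Rc')^\beta-(\Mc\Rc_1)^\beta]}{\beta\,\EE[\Mc^\beta\log\Mc]},
\]
and the denominator is positive and finite.
\end{theorem}

The second combines a Tauberian theorem \cite[Theorem 8.1.6]{BGT87} with the functional limit theorem for i.i.d.\ sums \cite[Chapters 4 and 6]{W02}. The notation $a_n$ and $W$ is that of the introduction.

\begin{theorem}\label{stable}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ and non-negative, with finite mean $\bar\zeta$. Let $1<\kappa\le2$ and $C_1>0$. Suppose that, as $s\downarrow0$, the quantity $\EE[e^{-s\zeta_1}]-1+\bar\zeta s$ is asymptotic to $C_1s^\kappa$ if $\kappa<2$, and to $C_1s^2\log(1/s)$ if $\kappa=2$. Then, as $z\to\infty$,
\begin{align*}
\PP(\zeta_1>z)&\sim C_1z^{-\kappa}/|\Gamma(1-\kappa)|&&\text{if }\kappa<2,\\
\EE[\zeta_1^2;\,\zeta_1\le z]&\sim2C_1\log z&&\text{if }\kappa=2.
\end{align*}
If $\widetilde S$ is the linear interpolation of $k\mapsto k\bar\zeta-\sum_{i\le k}\zeta_i$, then $\widetilde S(n\,\cdot)/a_n\Rightarrow C_1^{1/\kappa}W$ in the $M_1$ topology.
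\end{theorem}

\begin{thebibliography}{99}
\bibitem{AN78} K. B. Athreya, P. Ney. A new approach to the limit theory of recurrent Markov chains. \textit{Trans. Amer. Math. Soc.} \textbf{245} (1978) 493--501.
\bibitem{BS12} A.-L. Basdevant, A. Singh. Continuous-time vertex reinforced jump processes on Galton--Watson trees. \textit{Ann. Appl. Probab.} \textbf{22} (2012) 1728--1743.
\bibitem{BGT87} N. H. Bingham, C. M. Goldie, J. L. Teugels. \textit{Regular Variation} (Cambridge University Press, 1987).
\bibitem{BoSz02} E. Bolthausen, A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. \textit{Methods Appl. Anal.} \textbf{9} (2002) 345--375.
\bibitem{CZ18} X. Chen, X. Zeng. Speed of vertex-reinforced jump process on Galton--Watson trees. \textit{J. Theoret. Probab.} \textbf{31} (2018); arXiv:1511.01880.
\bibitem{C09} A. Collevecchio. Limit theorems for vertex-reinforced jump processes on regular trees. \textit{Electron. J. Probab.} \textbf{14} (2009) 1936--1962.
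\bibitem{CTU20} A. Collevecchio, M. Takei, Y. Uematsu. Functional central limit theorem for random walks in random environment defined on regular trees. \textit{Stochastic Process. Appl.} \textbf{130} (2020); arXiv:1910.09128.
\bibitem{DV02} B. Davis, S. Volkov. Continuous time vertex-reinforced jump processes. \textit{Probab. Theory Related Fields} \textbf{123} (2002) 281--300.
\bibitem{DV04} B. Davis, S. Volkov. Vertex-reinforced jump processes on trees and finite graphs. \textit{Probab. Theory Related Fields} \textbf{128} (2004) 42--62.
\bibitem{DKL02} R. Durrett, H. Kesten, V. Limic. Once edge-reinforced random walk on a tree. \textit{Probab. Theory Related Fields} \textbf{122} (2002) 567--592.
\bibitem{G91} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \textit{Ann. Appl. Probab.} \textbf{1} (1991) 126--166.
\bibitem{HKST18} R. Huang, D. Kious, V. Sidoravicius, P. Tarr\`es. Explicit formula for the density of local times of Markov jump processes. \textit{Electron. Commun. Probab.} \textbf{23} (2018); arXiv:1803.06930.
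\bibitem{MRT19} F. Merkl, S. W. W. Rolles, P. Tarr\`es. Convergence of vertex-reinforced jump processes to an extension of the supersymmetric hyperbolic nonlinear sigma model. \textit{Probab. Theory Related Fields} \textbf{173} (2019); arXiv:1612.05409.
\bibitem{PZ08} Y. Peres, O. Zeitouni. A central limit theorem for biased random walks on Galton--Watson trees. \textit{Probab. Theory Related Fields} \textbf{140} (2008) 595--629.
\bibitem{ST15} C. Sabot, P. Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. \textit{J. Eur. Math. Soc.} \textbf{17} (2015) 2353--2378.
\bibitem{W02} W. Whitt. \textit{Stochastic-Process Limits} (Springer, 2002).
\bibitem{Z86} M. R. Zirnbauer. Localization transition on the Bethe lattice. \textit{Phys. Rev. B} \textbf{34} (1986) 6394--6408.
\end{thebibliography}
\end{document}
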